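\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Two Independent Samples and the KLS Constant:\\ Isoperimetry and Concentration from Brunn--Minkowski}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if $X,Y$ are independent samples from a logconcave density $p$ in $\R^n$, then any two sets $S,T$ at distance at least $r$ satisfy
\[
p(S)\,p(T)\le\P\left(|\ip XY|\ge r^2/8\right).
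\]
The proof conditions on $X+Y$ and applies the Brunn--Minkowski inequality once. If $p$ has mean zero and covariance $A$, then $\E\ip XY^2=\tr(A^2)$. Hence E.~Milman's equivalence between concentration and isoperimetry immediately gives the theorem of Lee and Vempala that the KLS constant is $O(\tr(A^2)^{1/4})$.

The same inequality gives their tight bound $\Omega(1/D)$ on the log-Sobolev constant of an isotropic logconcave density with support of diameter $D$. It also gives their large deviation bound for Lipschitz functions and Paouris' inequality. No stochastic process or transport map is constructed.
\end{abstract}

\section{Introduction}

This paper gives short proofs of the bounds of Lee and Vempala \cite{LV} on two isoperimetric parameters of a logconcave density, the Cheeger constant and the log-Sobolev constant. Both bounds turn out to be estimates for a single real random variable, the inner product of two independent samples.

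We write $c,C$ for positive absolute constants and $a\lesssim b$ for $a\le Cb$. All sets are Borel, $d(x,S)$ is the Euclidean distance from $x$ to $S$, and $B_R$ is the closed ball of radius $R$ about the origin. For a probability density $p$, the measure and the boundary measure of $S$ are
\[
p(S)=\int_Sp(x)\,dx,\qquad
p(\partial S)=\liminf_{\varepsilon\to0^+}\frac{p(\{x:d(x,S)<\varepsilon\})-p(S)}{\varepsilon}.
\]
We abbreviate $v(S)=\min\{p(S),1-p(S)\}$. A density is \emph{isotropic} if it has mean zero and identity covariance.

\subsection{Cheeger constant}

The KLS constant $\psi_p$, the reciprocal of the Cheeger constant, is defined by
\[
\frac1{\psi_p}=\inf_{S:\,v(S)>0}\frac{p(\partial S)}{v(S)}.
\]
For logconcave $p$ with covariance $A$, Kannan, Lov\'asz and Simonovits \cite{KLS} proved $\psi_p\lesssim\sqrt{\tr A}$ and conjectured $\psi_p\lesssim\norm A_\op^{1/2}$. Bobkov showed that one can do better than $\sqrt{\tr A}$ when the mass lies in a thin shell.

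\begin{thm}[\cite{Bobkov}]\label{thm:bobkov}
For a random point $X$ from a logconcave density $p$, we have $\psi_p\lesssim\Var(\norm X^2)^{1/4}$.
\end{thm}

Eldan's stochastic localization \cite{Eldan}, with the thin-shell estimate of Gu\'edon and Milman \cite{GM}, gave $\psi_p\lesssim n^{1/3}\sqrt{\log n}$ for isotropic $p$. Lee and Vempala \cite{LV} then proved $\psi_p\lesssim\tr(A^2)^{1/4}$, which is $n^{1/4}$ in the isotropic case. They did so by following the covariance matrix along Eldan's process with It\^o calculus and third moment estimates. The same process led to the subpolynomial and polylogarithmic bounds of \cite{Chen,KL22,Klartag}; see the lecture notes \cite{KLnotes}.

Two recent developments give other routes to the Lee--Vempala bound. First, the moment measure method of Chen and Klartag \cite{CK}, in its anisotropic form \cite{Letwin}, shows that $\Var(\norm X^2)\le8\tr(A^2)$ for centered $X$, and this can be inserted in Theorem \ref{thm:bobkov}. That method works with the solution of a Monge--Amp\`ere equation and its Hessian metric. Second, the KLS conjecture itself was proved in October 2026 \cite{BK,BKL,SZ}, by arguments that control cumulants of all orders. These results are stronger than anything proved here. Our purpose is to show that the bound $\tr(A^2)^{1/4}$ needs none of these methods.

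\subsection{Log-Sobolev constant}

The log-Sobolev constant $\rho_p$ is the supremum of those $\rho$ for which $\frac\rho2\int f^2\log f^2\,dp\le\int\norm{\nabla f}^2dp$ holds for all smooth $f$ with $\int f^2dp=1$. Its isoperimetric counterpart is the log-Cheeger constant
\[
\kappa_p=\inf_{S:\,v(S)>0}\frac{p(\partial S)}{v(S)\sqrt{\log(1/v(S))}}.
\]
For a logconcave density with support of diameter $D$, Kannan, Lov\'asz and Montenegro \cite{KLM} proved $\rho_p\gtrsim1/D^2$. In the isotropic case, Lee and Vempala improved this to $\rho_p\gtrsim1/D$ by running stochastic localization with a Stieltjes potential, and they showed that $1/D$ is the right order.

Bizeul \cite{Bizeul} and Kook and Vempala \cite{KV} obtain bounds of this kind by first proving Gaussian concentration and then applying a theorem of E.~Milman. We use that reduction as well. The difference is that they get concentration from stochastic localization or from bounds on the KLS constant.

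\subsection{Results}

Everything follows from one inequality, which needs no assumption on the mean or covariance.

\begin{lem}[Two-set inequality]\label{lem:main}
Let $X,Y$ be independent samples from a logconcave density $p$ in $\R^n$. Let $r>0$ and let $S,T\subseteq\R^n$ satisfy $\norm{x-y}\ge r$ for all $x\in S$, $y\in T$. Then
\[
p(S)\,p(T)\le\P\left(|\ip XY|\ge\frac{r^2}8\right).
\]
\end{lem}

The second moment of $\ip XY$ gives the main theorem of \cite{LV}.

\begin{thm}\label{thm:kls}
Every logconcave density $p$ in $\R^n$ with covariance matrix $A$ satisfies
\[
\psi_p\lesssim\left(\tr(A^2)\right)^{1/4}.
\]
In particular, $\psi_p\lesssim n^{1/4}$ if $p$ is isotropic.
\end{thm}

The tail of $\ip XY$ gives their log-Sobolev theorem, which is the case $A=I$ of the next statement.

\begin{thm}\label{thm:lsi}
Every logconcave density $p$ in $\R^n$ with covariance matrix $A$ and support of diameter $D$ satisfies
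\[
\rho_p\gtrsim\kappa_p^2\gtrsim\frac1{D\norm A_\op^{1/2}}.
\]
\end{thm}

Finally, we recover their concentration inequality, up to the constant factor in front. Its proof uses no cited result other than the Pr\'ekopa--Leindler inequality, and it establishes Paouris' inequality \cite{Paouris} along the way.

\begin{thm}\label{thm:conc}
Let $X$ be a sample from an isotropic logconcave density in $\R^n$, let $g$ be $1$-Lipschitz, and let $\bar g$ be a median or the mean of $g(X)$. For all $t>0$,
\[
\P\left(|g(X)-\bar g|\ge t\right)\le20\exp\left(-\frac{c\,t^2}{t+\sqrt n}\right).
\]
\end{thm}

\subsection{Approach: conditioning on the midpoint}

There is a classical way to get concentration for a logconcave measure that lives near a sphere. If two sets near the sphere are far apart, then by the parallelogram law their midpoints lie well inside the sphere. By Brunn--Minkowski, the set of midpoints has measure at least the geometric mean of the two measures, so one of the two sets must be small. This is the argument of Arias-de-Reyna, Ball and Villa \cite{ABV} for the concentration theorem of Gromov and V.~Milman \cite{GrM}, and a relative of Maurey's proof of Gaussian concentration \cite{Maurey}. Theorem \ref{thm:bobkov} expresses the same principle, and is the earlier result closest to ours.

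The obstacle is that proving that $X$ lies in a thin shell is hard. We avoid it by taking two samples and writing
\[
U=\frac{X+Y}2,\qquad V=\frac{X-Y}2,\qquad\text{so that}\qquad\norm V^2=\norm U^2-\ip XY.
\]
Given $U$, the vector $V$ is even and logconcave. (If $p$ is uniform on a body $K$, then $V$ is uniform on the familiar symmetric body $(K-U)\cap(U-K)$.) Moreover, $V$ lies in a thin shell for a trivial reason: its squared length differs from the known number $\norm U^2$ by $\ip XY$, whose second moment is $\tr(A^2)$ by independence. So we run the midpoint argument on $V$. The two distant sets are $\{X\in S,\,Y\in T\}$ and $\{X\in T,\,Y\in S\}$. They are reflections of each other, so they have the same conditional measure for every value of $U$. We have not found this use of the conditional law, or Lemma \ref{lem:main}, in the literature.

\section{Preliminaries}

\subsection{Logconcave functions}

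We use the Brunn--Minkowski inequality in the following form.

\begin{lem}[Pr\'ekopa, Leindler \cite{Prekopa,Leindler}]\label{lem:PL}
Let $f:\R^n\to[0,\infty)$ be logconcave and integrable, and let $0<\lambda<1$. If $\lambda E+(1-\lambda)F\subseteq G$, then
\[
\int_Gf\ge\left(\int_Ef\right)^\lambda\left(\int_Ff\right)^{1-\lambda}.
\]
\end{lem}

The next lemma is due to Borell and is not needed for Theorem \ref{thm:kls}. We repeat the standard proof in order to fix the constants.

\begin{lem}[\cite{Borell}]\label{lem:borell}
Let $X$ be a sample from a logconcave density $p$, and let $y\in\R^n$ and $\sigma>0$ satisfy $\E\ip Xy^2\le\sigma^2$. Then $\P(|\ip Xy|\ge s)\le2e^{-s/(4\sigma)}$ for all $s>0$.
\end{lem}

\begin{proof}
The claim is trivial for $s\le2\sigma$, so let $s=2t\sigma$ with $t>1$. Put $\lambda=2/(t+1)$, $E=\{x:|\ip xy|\ge s\}$ and $F=\{x:|\ip xy|<2\sigma\}$. Then $p(F)\ge3/4$ by Chebyshev's inequality. Since $\lambda s-(1-\lambda)2\sigma=2\sigma$, the set $\lambda E+(1-\lambda)F$ is disjoint from $F$. Lemma \ref{lem:PL} gives $\frac14\ge\frac34\,p(E)^\lambda$, and so $p(E)\le3^{-(t+1)/2}\le e^{-t/2}$.
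\end{proof}

\subsection{From concentration to isoperimetry}

For logconcave densities, concentration and isoperimetry are equivalent. We quote two forms of this fact, both due to E.~Milman. They are dimension-free and give no bound in terms of the covariance by themselves. The first comes from the paper on which \cite{LV} also relies.

\begin{thm}[{\cite[Theorem 1.6]{Mil09}}]\label{thm:milman1}
For a sample $X$ from a logconcave density $p$ in $\R^n$,
\[
\psi_p\lesssim\sup_{S:\,p(S)\ge1/2}\E\,d(X,S).
\]
\end{thm}

The second form is needed only for Theorem \ref{thm:lsi}.

\begin{thm}[{\cite[Theorem 1.1]{Mil10}}]\label{thm:milman2}
Let $X$ be a sample from a logconcave density $p$ in $\R^n$ and let $b>0$. Suppose that $\P(d(X,S)\ge r)\le4e^{-r^2/b}$ for all $r>0$ and all $S$ with $p(S)\ge1/2$. Then $\kappa_p\gtrsim1/\sqrt b$.
\end{thm}

In \cite{Mil10} the hypothesis is a general bound $e^{-\alpha(r)}$ with $\alpha$ nondecreasing. The conclusion there is
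\[
p(\partial S)\ge\min\left\{\frac{c\,v\log(1/v)}{\alpha^{-1}(\log(1/v))},\ c_\alpha\right\},\qquad v=v(S),
\]
where $c_\alpha>0$ depends only on $\alpha$. To get the form above, rescale so that $b=1$ and take $\alpha(r)=\max\{r^2-\log4,0\}$. Then $c_\alpha$ is an absolute constant, $\alpha^{-1}(x)\le\sqrt{3x}$ for $x\ge\log2$, and $v\sqrt{\log(1/v)}\le1$.

Lastly, we recall that the log-Cheeger constant controls the log-Sobolev constant.

\begin{thm}[\cite{Ledoux}]\label{thm:ledoux}
Every probability density $p$ in $\R^n$ satisfies $\rho_p\gtrsim\kappa_p^2$.
\end{thm}

\section{Conditioning on the midpoint}

\subsection{The two-set inequality}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Let $s=r^2/8$, $U=(X+Y)/2$ and $V=(X-Y)/2$, so that $\ip XY=\norm U^2-\norm V^2$. The density of $(U,V)$ at $(u,v)$ is
\[
f_u(v)=2^n\,p(u+v)\,p(u-v).
\]
As a function of $v$ this is even and logconcave, and it is integrable for almost every $u$. Fix such a $u$ and define
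\begin{align*}
E_u&=\left\{v:\ u+v\in S,\ \ u-v\in T,\ \ \norm u^2-\norm v^2>-s\right\},\\
G_u&=\left\{v:\ \norm u^2-\norm v^2>s\right\}.
\end{align*}
Let $v,w\in E_u$. Since $u+v\in S$ and $u-w\in T$, we have $\norm{v+w}^2\ge r^2=8s$. By the parallelogram law,
\[
\norm{\frac{v-w}2}^2=\frac{\norm v^2+\norm w^2}2-\frac{\norm{v+w}^2}4<\left(\norm u^2+s\right)-2s=\norm u^2-s.
\]
Hence $\frac12E_u+\frac12(-E_u)\subseteq G_u$. Lemma \ref{lem:PL} and the evenness of $f_u$ give
\[
\int_{G_u}f_u\ge\left(\int_{E_u}f_u\right)^{1/2}\left(\int_{-E_u}f_u\right)^{1/2}=\int_{E_u}f_u.
\]
Integrating over $u$, we get
\[
\P\left(\ip XY>s\right)\ge\P\left(X\in S,\ Y\in T,\ \ip XY>-s\right)\ge p(S)\,p(T)-\P\left(\ip XY\le-s\right).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:kls}}

\begin{proof}
Translate $p$ to have mean zero. By independence,
\[
\E\ip XY^2=\tr\left(\E XX^T\cdot\E YY^T\right)=\tr(A^2).
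\]
Let $p(S)\ge1/2$ and $t>0$. Lemma \ref{lem:main} with $r=t^{1/4}$ and $T=\{x:d(x,S)\ge r\}$ says that
\[
\P\left(d(X,S)^4\ge t\right)\le2\,\P\left(64\ip XY^2\ge t\right).
\]
Integrating over $t$ gives $\E\,d(X,S)^4\le128\,\tr(A^2)$, and therefore
\begin{equation}\label{eq:dist}
\E\,d(X,S)\le\left(128\,\tr(A^2)\right)^{1/4}.
\end{equation}
Theorem \ref{thm:milman1} completes the proof.
\end{proof}

\begin{rem*}
The proof in \cite{LV} takes from \cite{Mil09} only the fact that it suffices to consider sets of measure $1/2$. One can work with that fact here too, at the price of invoking Theorem \ref{thm:bobkov}. Let $p$ be centered. Since
\[
\E\,\Var\left(\norm V^2\mid U\right)=\E\,\Var\left(\ip XY\mid U\right)\le\tr(A^2),
\]
with probability at least $3/4$ the law of $V$ given $U$ has KLS constant $O(\tr(A^2)^{1/4})$. For Lipschitz $g:\R^n\to[0,1]$, the function $v\mapsto g(U+v)-g(U-v)$ is odd, so it has conditional median zero. The functional form of Cheeger's inequality, $\E|h-\mathrm{med}\,h|\le\psi\,\E\norm{\nabla h}$, applied to these conditional laws gives
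\[
\E|g(X)-g(Y)|\le\tfrac14+C\,\tr(A^2)^{1/4}\,\E\norm{\nabla g(X)}.
\]
Let $p(S)=1/2$ and $p(\partial S)<\infty$, and take $g=\max\{1-d(\cdot,S)/\varepsilon,0\}$. As $\varepsilon\to0$, the left side tends to $1/2$ and $\liminf\E\norm{\nabla g(X)}\le p(\partial S)$. Thus $p(\partial S)\gtrsim\tr(A^2)^{-1/4}$.
\end{rem*}

\section{Controlling $\ip XY$ via the diameter}

\subsection{Sets inside a ball}

When $Y$ is bounded, $\ip XY$ has an exponential tail. The two-set inequality turns this into a Gaussian tail in $r$.

\begin{lem}\label{lem:ball}
Let $p$ be a logconcave density with mean zero and covariance $A$, and let $S,T$ be at distance at least $r>0$. For every $R>0$,
\[
p(S\cap B_R)\,p(T\cap B_R)\le2\exp\left(-\frac{r^2}{32R\norm A_\op^{1/2}}\right).
\]
\end{lem}

\begin{proof}
We may assume $p(B_R)>0$. The density $p$ conditioned on $B_R$ is logconcave. Applying Lemma \ref{lem:main} to it and multiplying by $p(B_R)^2$, we find that for independent $X,Y\sim p$,
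\[
p(S\cap B_R)\,p(T\cap B_R)\le\P\left(X,Y\in B_R,\ |\ip XY|\ge\frac{r^2}8\right)\le\sup_{y\in B_R}\P\left(|\ip Xy|\ge\frac{r^2}8\right).
\]
For $y\in B_R$ we have $\E\ip Xy^2=y^TAy\le R^2\norm A_\op$. Now apply Lemma \ref{lem:borell}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lsi}}

\begin{proof}
Translate $p$ to have mean zero. The mean lies in the convex hull of the support, so $p(B_D)=1$. Let $p(S)\ge1/2$. Lemma \ref{lem:ball} with $R=D$ and $T=\{x:d(x,S)\ge r\}$ gives
\[
\P\left(d(X,S)\ge r\right)\le4e^{-r^2/b},\qquad b=32D\norm A_\op^{1/2}.
\]
By Theorems \ref{thm:milman2} and \ref{thm:ledoux}, $\rho_p\gtrsim\kappa_p^2\gtrsim1/b$.
\end{proof}

\section{Consequences for large deviations}

In this section $p$ is isotropic and logconcave, with no restriction on its support, and $X\sim p$. We first apply Lemma \ref{lem:ball} to dyadic shells. This gives Paouris' inequality; a different short proof of it is in \cite{ALLOPT}.

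\begin{thm}[\cite{Paouris}]\label{thm:paouris}
For all $a\ge4\sqrt n$, we have $\P(\norm X>a)\le5e^{-a/256}$.
\end{thm}

\begin{proof}
The claim is trivial unless $a\ge256$. Let $R=2^ja$ with $j\ge1$. The sets $B_{R/4}$ and $B_R\setminus B_{R/2}$ are at distance $R/4$. Since $R/4\ge2\sqrt n$, Markov's inequality gives $p(B_{R/4})\ge3/4$. By Lemma \ref{lem:ball} and $2^j\ge2j$,
\[
p(B_R\setminus B_{R/2})\le\tfrac83e^{-R/512}\le\tfrac83e^{-ja/256}.
\]
Summing over $j\ge1$, we get $\P(\norm X>a)\le\frac83(1-e^{-1})^{-1}e^{-a/256}\le5e^{-a/256}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
Let $m$ be a median of $g(X)$. The sets $S=\{g\le m\}$ and $T=\{g\ge m+t\}$ are at distance at least $t$. Put $R=t+4\sqrt n$. By Markov's inequality, $p(S\cap B_R)\ge\frac12-\frac1{16}\ge\frac25$. Lemma \ref{lem:ball} and Theorem \ref{thm:paouris} then give
\[
p(T)\le p(T\cap B_R)+\P(\norm X>R)\le5e^{-t^2/(32R)}+5e^{-R/256}\le10\exp\left(-\frac{t^2}{1024(t+\sqrt n)}\right),
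\]
where the last step uses $t\le R\le4(t+\sqrt n)$. The same bound for $-g$ proves the theorem for the median.

For the mean, note that $g-m\le d(\cdot,S)$. So (\ref{eq:dist}), applied for $g$ and for $-g$, shows that $|\E g(X)-m|\le4n^{1/4}$. If $t\ge8n^{1/4}$, the bound for the median at $t/2$ gives the claim with $c=1/4096$. If $t<8n^{1/4}$, then $t^2/(t+\sqrt n)<64$ and the claimed bound exceeds $1$.
\end{proof}

\section{Optimality of the bounds}

The truncated cones of \cite{LV} show that Theorem \ref{thm:lsi} is sharp for isotropic densities throughout the range $2\sqrt n\le D\le n/2$. Theorem \ref{thm:kls} is not sharp, as the proofs of the KLS conjecture show, but its exponent is the best that Lemma \ref{lem:main} gives directly. Indeed, for the standard Gaussian, $\ip XY/\sqrt n$ converges in distribution to a standard normal variable, so the right side of the two-set inequality tends to $1$ whenever $r=o(n^{1/4})$.

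\end{document}
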